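\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\KL}{\mathrm{KL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Two Numbers Suffice for the Optimal I.I.D. Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a stopping rule must know about the distribution to attain the optimal ratio $\beta\approx0.7454$ of the i.i.d.\ prophet inequality. The known optimal rules consult the distribution separately for each of the $n$ thresholds. Feng, Jin, Wu and Xiang recently obtained $0.7419$ from the expected maximum alone, and showed that this number cannot give $\beta$. We prove that two numbers give exactly $\beta$. There is one explicit curve $\theta$ such that, for every $n$ and every distribution, the thresholds $r+s\,\theta(t)$ are $\beta$-competitive for a suitable shift $r$ and scale $s$. The proof needs no computer assistance. We also show that a scale alone is not enough, however it is chosen, and that no fixed finite list of moments and quantiles of the maximum is enough, even for adaptive algorithms.
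\end{abstract}

\tableofcontents

\section{Introduction}

A gambler inspects independent nonnegative values $X_1,\dots,X_n$ one at a time, and may stop once and keep the current value. A prophet inequality compares the gambler's expected reward with $\E[X^*]$, where $X^*=\max_iX_i$. For arbitrary distributions the best ratio is $1/2$~\cite{KS77}. Attaining it takes very little information: a single threshold works, set from the median of $X^*$~\cite{SC84} or from its mean~\cite{KW19}.

For identically distributed values, the best ratio valid for all $n$ is the Hill--Kertz constant $\beta\approx0.7454$~\cite{HK82,Ker86,CFH21}. The known optimal rules are far more demanding. They solve a dynamic program or query a new quantile at every step. Rules that use a fixed number of quantiles have smaller guarantees~\cite{FLL25,PST26}. Feng, Jin, Wu and Xiang~\cite{FJWX26} came very close by multiplying a numerically designed curve by $\E[X^*]$, which gives $0.7419$. They also proved that every algorithm knowing only $\E[X^*]$ stays a constant below $\beta$.

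This leaves the basic question open. Can the optimal i.i.d.\ ratio, like the ratio $1/2$, be attained by a fixed rule with a bounded number of parameters? If so, how many are needed?

\subsection{Our Results}

We show that a shift and a scale are enough. Section~\ref{sec:prelim} defines a continuous, concave, decreasing curve $\theta$ on $[0,1]$ and random clocks $t_i\approx i/n$. Neither depends on the distribution.

\begin{theorem}\label{thm:main}
For every $n$ and all i.i.d.\ nonnegative $X_1,\dots,X_n$ with finite mean, there are numbers $r,s\ge0$, determined by the law of $X^*$, with the following property. The rule that accepts the first $X_i>r+s\,\theta(t_i)$, and accepts $X_n$ if it gets that far, satisfies
\[
\E[\ALG]\ge\beta\,\E[X^*].
\]
\end{theorem}

The two numbers have a simple meaning. Apart from boundary cases, they are chosen so that the continuous-time version of the rule \emph{accepts a value with probability $\beta$ and has expected stopping time $\beta$}.

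We complement the theorem with two upper bounds. The first says that the shift cannot be dropped. It covers every shape of thresholds and every way of choosing the scale.

\begin{theorem}\label{thm:one}
There is $\varepsilon>0$ such that the following holds for all large $n$. For every vector $(a_1,\dots,a_n)$ of nonnegative thresholds, possibly random but independent of the values, there is a distribution on which, for every $s>0$, accepting the first $X_i>s\,a_i$ earns at most $(\beta-\varepsilon)\E[X^*]$ in expectation.
\end{theorem}

The second says that the limitation found in~\cite{FJWX26} is not removed by adding more means. Their theorem is the case of the single function $\varphi_1(x)=x$.

\begin{theorem}\label{thm:moments}
Fix continuous functions $\varphi_1,\dots,\varphi_k$ on $[0,\infty)$ and levels $p_1,\dots,p_l\in(0,1)$. There is $\varepsilon>0$ such that, for all large $n$, no randomized adaptive algorithm that knows only $n$, the numbers $\E[\varphi_j(X^*)]$ and the $p_j$-quantiles of $X^*$ is $(\beta-\varepsilon)$-competitive.
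\end{theorem}

Table~\ref{tab} compares these results with earlier ones. We do not compute the two gaps $\varepsilon$, and we do not improve the prophet secretary bound of~\cite{FJWX26}.

\begin{table}[ht]
\centering\small
\caption{Competitive ratios for i.i.d.\ values and large $n$.}\label{tab}
\begin{tabular}{lll}
\toprule
Information & Ratio & Source\\
\midrule
One quantile, single threshold & $1-1/e$ & \cite{EHKS18}\\
One quantile, adaptive & $0.6862$ & \cite{FLL25}\\
$k$ quantiles & $\beta-O(\log k/k)$ & \cite{PST26}\\
$\E[X^*]$ & $0.7419$ & \cite{FJWX26}\\
Full distribution & $\beta$ & \cite{CFH21}\\
\midrule
Best scale for a fixed curve & below $\beta$ & Theorem~\ref{thm:one}\\
Fixed list of moments and quantiles of $X^*$ & below $\beta$ & Theorem~\ref{thm:moments}\\
\textbf{Shift and scale for a fixed curve} & $\boldsymbol\beta$, for every $n$ & Theorem~\ref{thm:main}\\
\bottomrule
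\end{tabular}
\end{table}

\subsection{Our Techniques}

\paragraph{Calibration and relative entropy.}
The curve $\theta$ is the optimal threshold for the worst-case distribution. On any other distribution it accepts at the wrong rate, and the analysis can lose nothing. The condition on the acceptance probability takes care of the values below the curve. The condition on the stopping time takes care of the values above it. For the range in between, we show that the surplus over $\beta$ times the prophet is exactly a difference of two relative entropies.

\paragraph{A Hardy-type inequality.}
The negative entropy measures how far the expected remaining time deviates from its worst-case trajectory. The positive entropy essentially measures the second derivative of that deviation. Calibration makes the deviation vanish at both ends and keeps it in a narrow band. We compare the two entropies with a test function built from the deviation itself. The comparison reduces to one explicit double integral.

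\paragraph{Lossless rounding.}
We carry out this analysis with Poisson arrivals. To return to $n$ observations, we give all clocks a common random shift and advance them by a quarter of a step. The resulting reward stochastically dominates the Poisson reward.

\subsection{Related Work}

\paragraph{The optimal i.i.d.\ ratio.}
The constant $\beta$ comes from Hill and Kertz~\cite{HK82} and Kertz~\cite{Ker86}. Correa et al.~\cite{CFH21} attained it for every $n$ with quantile thresholds. Allaart~\cite{All07} studied Poisson arrivals, and Harb~\cite{Har25} developed Poissonization as a general tool. Peng and Tang~\cite{PT26} recently came within $4.5\cdot10^{-4}$ of $\beta$ for non-identical values with order selection.

\paragraph{Limited distributional information.}
Besides the quantile models in Table~\ref{tab}, a linear number of samples gives $\beta-\varepsilon$~\cite{RWW20}. Cristi, Russo and Zhang~\cite{CRZ26} study the limits of moment information for non-identical values.

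The closest work is~\cite{FJWX26}, and we borrow several of its tools. These are the decomposition of the reward by value levels, the common random shift of the clocks, and the parametrization of the worst-case instance and its threshold. Our upper bounds also use its rare large values, its regret identity and its change-of-measure argument. The calibration, the entropy inequality, the dominance theorem and the perturbations that prove Theorems~\ref{thm:one} and~\ref{thm:moments} are, to our knowledge, new.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be the distribution function of $X_1$, and let $G=F^n$ be that of $X^*$. The Hill--Kertz constant is defined by
\[
f(y)=D+y-y\log y,\qquad \int_0^1\frac{dy}{f(y)}=1,\qquad \beta=\frac1{1+D}.
\]
From the known value $1/\beta\approx1.3415$~\cite{Ker86} we use only $0.341<D<0.342$. Put $L=-\log(1-\beta)=\log\frac{1+D}{D}$. Then $0.745<\beta<0.746$ and $1.367<L<1.37$. The function $f$ is increasing and concave on $[0,1]$, with derivative $-\log y$.

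\paragraph{The curve.}
Let $y(t)$ solve $y'=-f(y)$ with $y(0)=1$. By the choice of $D$ we have $y(1)=0$. Define
\[
q_0(t)=-\log y(t),\qquad b(t)=\frac1{f(y(t))},\qquad \theta(t)=\int_t^1b(t')\,dt',\qquad\Theta=\theta(0).
\]
We write $f$ without an argument for $f(y(t))$. Differentiation gives
\begin{equation}\label{eq:basic}
b'=q_0b,\qquad (by)'=-b\,(D+y),\qquad\text{and hence}\quad\int_0^1q_0\,dt=L.
\end{equation}

\paragraph{The algorithm.}
Draw $V$ uniformly from $[1/4,5/4]$ and set $t_i=(i-1+V)/n$ for $i<n$. Accept the first $X_i$ with $i<n$ and $X_i>r+s\,\theta(t_i)$. If there is none, accept $X_n$.

The algorithm always accepts a value. Subtracting the essential infimum of $X^*$ from all values and from $r$ therefore lowers $\ALG$ and $X^*$ by the same amount, and it suffices to prove Theorem~\ref{thm:main} after this subtraction. In Section~\ref{sec:main} we thus assume that $G(x)>0$ for all $x>0$.

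\section{I.I.D. Variables with Two Numbers}\label{sec:main}

\subsection{Characterizing the Expected Reward}

Let $u(x)=-\log G(x)$. We first let values arrive on $[0,1]$ as a Poisson process in which values above $x$ have rate $u(x)$. The largest value then has law $G$. For the threshold $r+s\,\theta(t)$, define the acceptance rate, the survival probability and the expected remaining time by
\[
q(t)=u(r+s\,\theta(t)),\qquad S(t)=\exp\Big(-\int_0^tq\Big),\qquad A(t)=\int_t^1S.
\]
The rate $q$ is nondecreasing. The probability of accepting a value above $x$, and the expected reward, are
\begin{equation}\label{eq:P}
P(x)=\int_0^1S(t)\min\{q(t),u(x)\}\,dt,\qquad W_{r,s}=\int_0^\infty P(x)\,dx.
\end{equation}
Section~\ref{sec:transfer} shows that our algorithm earns at least $W_{r,s}$ when $\int_0^1q\le2$. Define
\[
I(q)=\int_0^1b\,\big(1-S+qA-\beta(1-e^{-q})\big)\,dt,
\]
and note that $I(q)\ge-\beta\Theta$.

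\begin{lemma}\label{lem:levels}
Suppose that $\int_0^1q<\infty$, that $A(0)\ge\beta$, and that either $r=0$ or $\int_0^1q=L$. Then
\[
W_{r,s}-\beta\,\E[X^*]\ge\beta\,\E[(r-X^*)^+]+s\,I(q).
\]
\end{lemma}
\begin{proof}
We integrate $P(x)-\beta(1-G(x))$ over three ranges. For $0<x<r$ we have $P(x)=1-S(1)=\beta$, so this range contributes $\beta\int_0^rG=\beta\,\E[(r-X^*)^+]$. For $x=r+s\,\theta(t)$ we have $u(x)=q(t)$ and $P(x)=1-S(t)+q(t)A(t)$, so this range contributes $s\,I(q)$. For $x>r+s\Theta$ we have $P(x)=u(x)A(0)\ge\beta(1-G(x))$.
\end{proof}

The next lemma is the core of the paper. It holds with equality for $q=q_0$.

\begin{lemma}[Calibrated rates]\label{lem:key}
If $q\ge0$ is nondecreasing, $\int_0^1q\le L$ and $A(0)=\beta$, then $I(q)\ge0$.
\end{lemma}

We prove it in Section~\ref{sec:entropy}, after showing how it is used.

\subsection{Choosing the Two Numbers}

\begin{lemma}\label{lem:calibrate}
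There are $r,s\ge0$, depending only on $G$, with $\int_0^1q\le L$ and $W_{r,s}\ge\beta\,\E[X^*]$.
\end{lemma}
\begin{proof}
For $s>0$ let $Q(r,s)=\int_0^1u(r+s\,\theta(t))\,dt$. It is nonincreasing in both arguments, right-continuous in $r$, and tends to $0$ as $r\to\infty$. It is continuous at every $r>0$ by dominated convergence, because $G$ has countably many jumps and $\theta$ is strictly decreasing. Let $r(s)$ be the least $r\ge0$ with $Q(r,s)\le L$. Then $r(s)=0$ or $Q(r(s),s)=L$.

Comparing thresholds gives $r(s')\le r(s)\le r(s')+(s'-s)\Theta$ for $s<s'$, so $r(s)$ is continuous. Let $\alpha(s)$ be the value of $A(0)$ for the pair $(r(s),s)$. Dominated convergence on each interval $[0,t]$ with $t<1$ shows that $\alpha$ is continuous on $(0,\infty)$ and tends to $1$ as $s\to\infty$. If $\alpha(s)=\beta$ for some $s>0$, then Lemmas~\ref{lem:levels} and~\ref{lem:key} finish the proof.

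Otherwise $\alpha(s)>\beta$ for all $s>0$. Let $r_0=\lim_{s\downarrow0}r(s)$. If $r_0>0$, then $\E[(r_0-X^*)^+]>0$. Since $I(q)\ge-\beta\Theta$, Lemma~\ref{lem:levels} shows that $(r(s),s)$ works for small $s$. If $r_0=0$, then $r(s)=0$ for all $s$. By monotone convergence, the pair $(0,0)$ has $\int_0^1q\le L$ and $A(0)\ge\beta$, and Lemma~\ref{lem:levels} applies to it.
\end{proof}

\subsection{Lower Bounding the Ratio via Relative Entropy}\label{sec:entropy}

Fix $q$ as in Lemma~\ref{lem:key}, and put $\sigma=S/\beta$ and $z=A/\beta$. Then
\[
z'=-\sigma,\qquad\sigma'=-q\sigma,\qquad z(0)=1,\qquad z(1)=0,\qquad D\le\sigma\le\sigma(0)=1+D.
\]
For $q=q_0$ we have $z=y$ and $\sigma=f$. We need two sets of elementary estimates, which are proved in Appendix~\ref{app:est}. The first concerns only the curve.

\begin{lemma}\label{lem:curve}
We have $\Theta\le7/6$, and for $t<1$,
\[
\theta f\le2.08\,(1-t),\qquad \frac{f^2}{y}\le2+\frac4{3\theta},\qquad\frac{f^2}{1-t}\le2.46+\frac{0.35}{\theta}.
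\]
\end{lemma}

\begin{lemma}\label{lem:band}
Under the hypotheses of Lemma~\ref{lem:key}, for $t<1$,
\[
\frac\sigma z\le\frac{1.84}{1-t},\qquad\frac79\le\frac zy\le1+\frac4{9f}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{The entropy identity.}
Let $\KL(z\|x)=z\log(z/x)-z+x\ge0$, and define
\[
\epsilon=q+\log z,\qquad R=\KL(z\|e^{-q})=z(e^{-\epsilon}-1+\epsilon),\qquad K=\KL(z\|y),\qquad\Delta=\sigma-f(z).
\]
We use $\theta\in[0,\Theta]$ as the independent variable. A dot denotes $d/d\theta=-f\,d/dt$, and integrals without limits are over $[0,\Theta]$. Since $D+qz+e^{-q}=R+f(z)$,
\[
I(q)/\beta=\int(D-\sigma+qz+e^{-q})\,d\theta=\int(R-\Delta)\,d\theta.
\]
Let $\ell=(z-y)/f$. From \eqref{eq:basic} and the identity $f(z)=f(y)+q_0(z-y)-K$ we get
\begin{equation}\label{eq:ode}
\dot\ell=\Delta-K,\qquad\dot\Delta=f\sigma\epsilon.
\end{equation}
The function $\Delta$ is absolutely continuous, because $q$ is integrable and $z\ge D(1-t)$. Calibration gives the boundary conditions: $\ell=0$ at both ends, and $\Delta=0$ at $\theta=\Theta$. In particular $\int\Delta\,d\theta=\int K\,d\theta$, so
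\begin{equation}\label{eq:entropy}
I(q)/\beta=\int(R-K)\,d\theta.
\end{equation}

\emph{The test function.}
Let $\rho=z/y$ and $\psi=\frac{\rho\log\rho}{\rho-1}-1$, with $\psi=0$ when $\rho=1$. Put $v=f\psi$, so that $K=y(\rho-1)\psi=\ell v$. The logarithmic mean of $1$ and $\rho$ lies between their geometric and arithmetic means. Hence
\[
\frac{\rho-1}{\rho+1}\le\psi\le\sqrt\rho-1\le\frac{\rho-1}2.
\]
Together with Lemma~\ref{lem:band} and $f\le1.342$, this gives
\begin{equation}\label{eq:v}
|v|\le\frac29,\qquad K\ge\min\{2,1+\rho\}\,y\psi^2\ge\frac{16}9\cdot\frac y{f^2}\,v^2.
\end{equation}
Write $x=\theta/\Theta$, regard $v$ as a function on $[0,1]$, and define
\[
\Lambda=\Theta^2\int_0^1k(x,\xi)\,v(\xi)\,d\xi,\qquad k(x,\xi)=x(2\xi-\xi^2)-\min\{x,\xi\}.
\]
Then $\ddot\Lambda=v$, and $\Lambda=0$ at $\theta=0$. We integrate by parts twice, using \eqref{eq:ode} and the boundary conditions:
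\[
\int K\,d\theta=\int\ell\ddot\Lambda\,d\theta=-\int(\Delta-K)\dot\Lambda\,d\theta=\int\big(\Lambda f\sigma\epsilon+K\dot\Lambda\big)\,d\theta.
\]
Set $\lambda=2\Lambda f\sigma/z$. Writing $R-K=R+K-2K$ in \eqref{eq:entropy} now yields
\begin{equation}\label{eq:split}
I(q)/\beta=\int(1-2\dot\Lambda)K\,d\theta+\int(R-\lambda z\epsilon)\,d\theta.
\end{equation}

\emph{The size of the test function.}
We have $\dot\Lambda=\Theta\int_0^x(2\xi-\xi^2)v\,d\xi-\Theta\int_x^1(1-\xi)^2v\,d\xi$. Hence $|\dot\Lambda|\le\frac7{27}p(x)$, where $p(x)=x^2-x^3/3+(1-x)^3/3$. The function $p$ is convex on $[0,1]$, with $p(0)=1/3$ and $p(1)=2/3$. Its running average $\int_0^1p(x\xi)\,d\xi$ is convex and equals $1/3$ at both $x=0$ and $x=1$. Therefore
\begin{equation}\label{eq:small}
|\dot\Lambda|\le\tfrac7{81}(1+x),\qquad|\Lambda|\le\tfrac7{81}\theta,\qquad|\lambda|\le2\cdot\tfrac7{81}\cdot2.08\cdot1.84<\tfrac23,
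\end{equation}
where the last bound uses Lemmas~\ref{lem:curve} and~\ref{lem:band}.

\emph{The first term of \eqref{eq:split}.}
By \eqref{eq:small} and convexity, $0<(1-2\dot\Lambda)^{-1}\le81/(67-14x)\le1.21+0.32x$. By Lemma~\ref{lem:curve}, $\Theta f^2/y\le\frac73+\frac4{3x}$. The product of these two bounds is at most
\[
w_1(x)=\frac{1.62}x+3.25+0.75x.
\]
Let $\mathcal V=\Theta^2\int_0^1v^2/w_1\,dx$. Then \eqref{eq:v} gives
\begin{equation}\label{eq:gain}
\int(1-2\dot\Lambda)K\,d\theta\ge\frac{16}9\,\mathcal V.
\end{equation}

\emph{The second term of \eqref{eq:split}.}
Minimizing over $\epsilon\in\mathbb R$ gives
\[
R-\lambda z\epsilon\ge-z\big(\lambda+(1-\lambda)\log(1-\lambda)\big)=-z\sum_{j\ge2}\frac{\lambda^j}{j(j-1)}\ge-0.68\,z\lambda^2,
\]
because $|\lambda|\le2/3$ and $\frac94\big(\frac23-\frac13\log3\big)<0.68$. Lemma~\ref{lem:band} and $\sigma\le1.342$ give $0.68\,z\lambda^2\le6.72\,\Lambda^2f^2/(1-t)$. Lemma~\ref{lem:curve} gives $\Theta f^2/(1-t)\le w_2(x):=2.87+0.35/x$. Applying the Cauchy--Schwarz inequality to the integral that defines $\Lambda$, we obtain
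\begin{equation}\label{eq:loss}
\int(R-\lambda z\epsilon)\,d\theta\ge-6.72\,\Theta^2H\,\mathcal V,\qquad H=\int_0^1\!\!\int_0^1w_1(\xi)\,w_2(x)\,k(x,\xi)^2\,dx\,d\xi.
\end{equation}
Direct integration gives
\[
\int_0^1k^2\,dx=\frac{\xi^2(1-\xi)^3}3,\qquad\int_0^1\frac{k^2}x\,dx=\xi^2\Big(\log\frac1\xi-\frac32+2\xi-\frac{\xi^2}2\Big).
\]
Integrating these against $\xi^{-1}$, $1$ and $\xi$, we find
\[
H=2.87\Big(\frac{1.62}{60}+\frac{3.25}{180}+\frac{0.75}{420}\Big)+0.35\Big(\frac{1.62}{24}+\frac{3.25}{90}+\frac{0.75}{240}\Big)<0.172.
\]
Thus $6.72\,\Theta^2H<1.58<16/9$, and \eqref{eq:split}, \eqref{eq:gain} and \eqref{eq:loss} give $I(q)\ge0$.
\end{proof}

\subsection{Transferring the Guarantee to Every $n$}\label{sec:transfer}

\begin{theorem}\label{thm:transfer}
If $\int_0^1q\le2$, then the algorithm of Section~\ref{sec:prelim} satisfies $\PP(\ALG>x)\ge P(x)$ for every $n$ and every $x>0$.
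\end{theorem}
\begin{proof}
Stretch time to $[0,n]$, so that the clocks become $c_i=i-1+V$. The acceptance rate becomes $h(t)=q(t/n)/n$, which is nondecreasing with $\int_0^nh\le2$. Put
\[
\mu=-\log F(x),\qquad g=\min\{h,\mu\},\qquad\kappa=(h-\mu)^+.
\]
At a rank $i<n$ that it reaches, the algorithm accepts a value above $x$ with probability $1-e^{-g(c_i)}$. Given that it does not, it stops with probability $1-e^{-\kappa(c_i)}$. At rank $n$ it accepts a value above $x$ with probability $1-e^{-\mu}$.

Given $V$, toss independent coins with heads probabilities $1-e^{-\kappa(c_i)}$ for $i<n$. Let $J$ be the rank of the first head, with $J=n$ if there is none. Once $\kappa$ is positive, $g$ equals $\mu$. Hence
\[
\PP(\ALG\le x\mid V)=e^{B}\,\E[e^{-\mu J}\mid V],\qquad B=\sum_{i<n}\big(\mu-g(c_i)\big).
\]
Similarly, let $T$ be the first point of a Poisson process of rate $\kappa$, with $T=n$ if there is none. Then
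\[
1-P(x)=e^{B_0}\,\E[e^{-\mu T}],\qquad B_0=\int_0^n(\mu-g)\,dt.
\]
As functions of $V$, the quantity $B$ is nonincreasing and $\E[e^{-\mu J}\mid V]$ is nondecreasing. Chebyshev's association inequality gives $\PP(\ALG\le x)\le\E[e^B]\,\E[e^{-\mu J}]$. We compare the two factors separately.

\emph{The first factor.}
For $w>0$ let $m(w)$ be the length of $\{t:h(t)<w\}$, and let $N(w)$ count the ranks $i<n$ with $h(c_i)<w$. Then $B-B_0=\int_0^\mu(N(w)-m(w))\,dw$. Since $h(n-1)\le2$, we have $N(w)\le n-1\le m(w)$ for $w>2$.

For each $w$, the variable $N(w)$ takes at most two consecutive values, and its mean is at most $(m(w)-1/4)^+$. If $m(w)\le1/4$, then $N(w)=0$ almost surely. Otherwise Hoeffding's lemma gives $\E[e^{2(N(w)-m(w))}]\le e^{-1/2+1/2}$. In both cases this expectation is at most $1$. By Jensen's inequality,
\[
\E[e^{B-B_0}]\le\frac12\int_0^2\E\big[e^{2(N(w)-m(w))\mathbf 1(w\le\mu)}\big]\,dw\le1.
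\]

\emph{The second factor.}
We have $\E[e^{-\mu J}]=1-\mu\int_0^ne^{-\mu t}\,\PP(J>t)\,dt$, and likewise for $T$. It suffices to compare the integrals on each interval $[j,j+1)$. Let $C(t)=\int_0^t\kappa$ and $\kappa_j=\kappa(j+1/4)$. For $0\le\xi<1$, Jensen's inequality and the convexity of $C$ give
\[
\PP(J>j+\xi)=\E\big[e^{-\sum_{i\le j}\kappa(c_i)}\big]\ge e^{-C(j+1/4)},\qquad\PP(T>j+\xi)\le e^{-C(j+1/4)-\kappa_j(\xi-1/4)}.
\]
So we need $\phi(\kappa_j)\le\phi(0)$, where $\phi(a)=\int_0^1e^{-\mu\xi-a(\xi-1/4)}\,d\xi$. If $\kappa_j>0$, then $\mu+\kappa_j=h(j+1/4)\le8/3$. The probability density proportional to $e^{-\gamma\xi}$ on $[0,1]$ has a mean that decreases in $\gamma$. At $\gamma=3$ this mean is $\frac13-\frac1{e^3-1}>\frac14$. Hence $\phi$ is decreasing on $[0,\kappa_j]$, and $\E[e^{-\mu J}]\le\E[e^{-\mu T}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(r,s)$ from Lemma~\ref{lem:calibrate}. Since $L<2$, Theorem~\ref{thm:transfer} and \eqref{eq:P} give $\E[\ALG]\ge W_{r,s}\ge\beta\,\E[X^*]$.
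\end{proof}

\appendix

\section{Supplementary I.I.D. Analysis}\label{app:est}

Write $\bar t=1-t$ for the remaining time. The derivatives of $y$, $f$, $\theta$ and $y/f$ with respect to $\bar t$ are $f$, $q_0f$, $1/f$ and $(D+y)/f=1-q_0y/f$, respectively.

\subsection{Proof of Lemma~\ref{lem:curve}}

\paragraph{The height.}
We have $\Theta=\int_0^1f(y)^{-2}\,dy$. Since $f$ lies above its chords, an interval $[y_1,y_2]$ contributes at most $(y_2-y_1)/(f(y_1)f(y_2))$. The following values give $\Theta<1.165$.
\[
\begin{array}{c|cccccccc}
y&0&0.01&0.04&0.1&0.2&0.4&0.7&1\\\hline
f(y)\ge&0.341&0.397&0.509&0.671&0.862&1.107&1.290&1.341
\end{array}
\]

\paragraph{The first inequality.}
Comparing derivatives gives $D\theta\le y/f$. Therefore
\[
\frac{d(\theta f)}{d\bar t}=1+q_0\theta f\le1+\frac{q_0y}D\le1+\frac1{eD}<2.08.
\]

\paragraph{The second inequality.}
Let $g=y/f^2$, so that $dg/d\theta=1-2q_0y/f$. We have $q_0y\le0.6y+e^{-1.6}\le0.6(y+D)$, which gives $q_0y/f\le3/8$. Also $q_0y/f=q_0\sqrt y\sqrt g\le\frac2e\sqrt g\le\frac34\sqrt g$. So $g$ increases from $0$ to $\beta^2<3/4$, and
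\[
\frac{dg}{d\theta}\ge\max\Big\{\frac14,\,1-\frac32\sqrt g\Big\}\ge\frac34(1-2g)^2.
\]
The last step is clear for $1/4\le g\le3/4$. For $w=\sqrt g\le1/2$ it follows from
\[
1-\tfrac32w-\tfrac34(1-2w^2)^2=\tfrac1{16}-3(\tfrac12-w)^2(w^2+w-\tfrac14)\ge\tfrac1{16}-3(\tfrac12-w)^2w\ge\tfrac1{16}-\tfrac1{18}.
\]
While $g<1/2$, integration gives $g/(1-2g)\ge3\theta/4$, which is the claim. For $g\ge1/2$ the claim is trivial.

\paragraph{The third inequality.}
Regard $f=D+(1+w)e^{-w}$ as a function of $w=q_0$. The derivative of $wf^2$ has the sign of $\chi(w)=De^w+1+w-2w^2$. Since $\chi'''>0$, the function $\chi$ has at most three real zeros. Its signs at $-\infty$, $0$, $1.36$ and $+\infty$ alternate. So on $[0,\infty)$ the function $wf^2$ has exactly one local maximum, at some $w<1.36$. There $f=2w^2e^{-w}$, and
\[
wf^2=4w^5e^{-2w}\le4\,(1.36)^5e^{-2.72}<1.23.
\]
For $w\ge9$ we have $f^2\le0.118$. Since $9\cdot0.118<1.23$, it follows that $wf^2\le1.23$ on $[0,9]$. As $d(f^2)/d\bar t=2q_0f^2$, we conclude that $f^2\le0.118+2.46\,\bar t$. Divide by $\bar t$ and use $\bar t\ge D\theta$. \qed

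\subsection{Proof of Lemma~\ref{lem:band}}

The function $-\log S$ is convex and increases by at most $L$. Hence $\sigma(t+\xi\bar t)\ge\sigma(t)e^{-\xi L}$ for $\xi\in[0,1]$. Integration gives $z\ge\sigma\bar t\beta/L$, and $L/\beta<1.84$.

For the other bounds, regard $\sigma$ as a function of $z\in[0,1]$. It is concave, because its derivative $q$ is nonincreasing in $z$. Moreover $\bar t=\int_0^zdw/\sigma(w)$, which equals $1$ at $z=1$. Recall also that $\bar t=\int_0^ydw/f(w)$.

\paragraph{The lower bound.}
Let $\sigma_-(w)=\min\{D+2.4w,\,1+D\}$. Then $\int_0^1dw/\sigma_-=\beta+(L-\beta)/2.4>1$. The difference $\sigma-\sigma_-$ is nonnegative at $0$, concave on $[0,1/2.4]$, and nonpositive afterwards. So $\int_0^z(1/\sigma-1/\sigma_-)\,dw$ first decreases and then increases, and it ends below zero. Hence $\bar t\le\int_0^zdw/\sigma_-$.

Let $c=7/9$. For $w\le c$, a tangent line of $f$ gives $c\,f(w/c)\le c(D+e^{-2.4})+2.4w\le D+2.4w$. Thus $c\,f(w/c)\le\sigma_-(w)$. If $z\le c$, it follows that $\bar t\le\int_0^{z/c}dw/f(w)$, that is, $y\le z/c$. If $z>c$, this is trivial.

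\paragraph{The upper bound.}
Let $\sigma_+(w)=D+0.4+0.6w$ for $w\ge0$. Then $\int_0^1dw/\sigma_+<0.99$. The difference $\sigma-\sigma_+$ is concave and vanishes at $1$. So $\int_0^z(1/\sigma-1/\sigma_+)\,dw$ first increases and then decreases, and it ends above zero. Hence $\bar t\ge\int_0^zdw/\sigma_+$.

Let $\hat z=y+\frac49\,y/f$ and $a=3(q_0+0.6)y$. Using $(q_0+0.4)y\ge2a/9$ and $f\ge(1+a)/3$, we get
\[
\frac{d\hat z}{d\bar t}-\sigma_+(\hat z)=(q_0+0.4)y+\frac2{45}-\frac{4a}{27f}\ge\frac29\cdot\frac{a^2-0.8a+0.2}{1+a}>0.
\]
Therefore $\int_0^{\hat z}dw/\sigma_+\ge\bar t$, and $z\le\hat z$. \qed

\section{Upper Bounds}

Both upper bounds start from the worst-case instance, on which a nearly optimal algorithm must imitate the curve $\theta$. We then give a second instance on which this behavior earns less than $\beta$ times the prophet.

\paragraph{Instances.}
Let $\nu$ be an atomless measure on $(0,\infty)$ with bounded support and finite first moment, and put $G_\nu(x)=e^{-\nu(x,\infty)}$. Take a Poisson process of intensity $dt\times\nu$ with $t\in[0,1]$. Let $Y_i$ be its largest value during $((i-1)/n,i/n]$, or $0$ if there is none. The instance $\mathcal I_n(\nu)$ replaces each $Y_i$ by $\beta n$ independently with probability $1-(1-1/n)^{1/n}\le\frac1{n(n-1)}$. For large $n$, its maximum equals $\beta n$ with probability $1/n$ and otherwise has law $G_\nu$. Hence
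\[
\E[X^*]\to M(\nu):=\beta+\int_0^\infty(1-G_\nu)\,dx.
\]
Run an algorithm on $Y_1,\dots,Y_n$. Let $Y$ be its reward and $J$ the number of values it sees. The replacements matter only if one occurs among the first $J$ ranks, so on $\mathcal I_n(\nu)$,
\begin{equation}\label{eq:rare}
\E[\ALG]\le\E[Y+\beta J/n]+O(1/n).
\end{equation}
For a threshold curve $a$ in the Poisson process, let $U(a,\nu)$ be the expectation of the accepted value plus $\beta$ times the stopping time. On failure the value is $0$ and the time is $1$.

Define $\nu_0$ on $(0,\Theta]$ by $\nu_0(\theta(t),\infty)=q_0(t)$. Its density at $x=\theta(t)$ is $f^2/y$, which is at least $1/x$ because $\theta=\int_0^yf(w)^{-2}dw\ge y/f^2$. Integrating the first two identities in \eqref{eq:basic} gives
\begin{equation}\label{eq:bellman}
b(t)=\beta+\int_0^tb\,q_0=\beta+\int(x-\theta(t))^+\,d\nu_0,\qquad\beta M(\nu_0)=\Theta.
\end{equation}
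Put $\theta_i=\theta(i/n)$. An algorithm \emph{deviates} at a rank $i$ that it reaches if its decision differs from accepting exactly when $Y_i>\theta_i$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Suppose that, along a sequence $n\to\infty$, some algorithms are $(\beta-o(1))$-competitive on $\mathcal I_n(\nu_0)$. Then for every $\eta>0$, the probability of a deviation by rank $(1-\eta)n$ tends to $0$.
\end{lemma}
\begin{proof}
Let $Z$ be the sum of $|Y_i-\theta_i|$ over all deviations. Then $Y=\theta_J+\sum_{i\le J}(Y_i-\theta_i)^+-Z$. The event $J\ge i$ is independent of $Y_i$, and $\E[(Y_i-\theta_i)^+]\le(b(i/n)-\beta)/n$ by \eqref{eq:bellman}. Hence
\[
\E[Y+\beta J/n]\le\E\Big[\theta_J+\frac1n\sum_{i\le J}b(i/n)\Big]-\E[Z]\le\Theta+O(1/n)-\E[Z].
\]
By \eqref{eq:rare}, $\E[Z]\to0$. For small $\delta$, the probability that $|Y_i-\theta_i|<\delta$ for some $i\le(1-\eta)n$ is $O_\eta(\delta)$. So the probability in the lemma is at most $O_\eta(\delta)+\E[Z]/\delta$. Let $n\to\infty$ and then $\delta\to0$.
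\end{proof}

\subsection{A scale alone is not enough}

For small $c>0$, choose $x_c$ with $\nu_0(x_c,\infty)=c^{-2}$, so that $x_c=O(e^{-1/c^2})$. Let $\nu_c$ be the restriction of $\nu_0$ to $(x_c,\Theta]$, translated by $c$. Then $\beta M(\nu_c)=\Theta+\beta c-O(e^{-1/c^2})$.

\begin{lemma}\label{lem:shift}
If $c$ is small enough, then $U(s\theta,\nu_c)<\beta M(\nu_c)$ for every $s\in[0,\infty]$.
\end{lemma}
\begin{proof}
All implicit constants are independent of $c$ and $s$. Subtract $c$ from the values, so that the threshold becomes $a(t)=s\theta(t)-c$. Let $t_1$ be the first time with $a(t)\le x_c$, taking $t_1=1$ if $s=\infty$. Before $t_1$ the rule runs as it would on $\nu_0$; let $S$ be its survival function. Let $\Gamma(t)$ be the integral of $|x-\theta(t)|\,d\nu_0$ over the $x$ between $a(t)$ and $\theta(t)$. By \eqref{eq:bellman},
\[
S\Big(\beta+\int_{x>a}x\,d\nu_0\Big)=-(S\theta)'-S\,\Gamma.
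\]
After $t_1$ the rule accepts at rate $c^{-2}$, so the remaining shifted value and time contribute $O(c^2)$. Adding back the shift,
\[
U(s\theta,\nu_c)\le\Theta+c+O(c^2)-Z,\qquad Z=S(t_1)\theta(t_1)+\int_0^{t_1}S\,\Gamma\,dt.
\]
It suffices to show that $Z\ge(1-\beta)c+\Omega(c^2\log\frac1c)$ for small $c$.

If $s\ge3/2$, then $a\ge\Theta$ while $\theta\ge3\Theta/4$. On this interval $S=1$ and $\Gamma=b-\beta$, so $Z=\Omega(1)$.

If $s\le1/2$, let $t_2=\min\{t_1,1/2\}$. Before $t_2$ we have $a\le\theta/2$, so $\nu_0(a,3\theta/4)\ge\log\frac32$, while $\nu_0(3\theta/4,\infty)=O(1)$. Hence $\Gamma$ is at least a constant times the acceptance rate, and $\int_0^{t_2}S\,\Gamma=\Omega(1-S(t_2))$. If $t_1>1/2$, then $S(t_2)\le\sqrt{2/3}$. Otherwise $S(t_1)\theta(t_1)\ge S(t_2)\theta(1/2)$. In both cases $Z=\Omega(1)$.

Finally let $s=1+\delta$ with $|\delta|\le1/2$. Write $u_0(x)=\nu_0(x,\infty)$. Let $\hat f(x)$ be the value of $f$ at $\theta=x$, extended as a constant beyond $\Theta$. Then $0\le\hat f'=u_0\hat f^2\le2u_0$, $\int u_0\hat f\,dx=L$ and $\int u_0^2\,dx<\infty$. Substituting $x=a(t)$, and using that $u_0$ is nonincreasing, we get
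\[
-\log S(t_1)\le\frac1s\int_0^\Theta u_0(x)\,\hat f\Big(\frac{x+c}s\Big)\,dx\le L+O(c+|\delta|).
\]
Since $\theta(t_1)\ge c/s$, this gives $S(t_1)\theta(t_1)\ge(1-\beta)c-O(c^2+c|\delta|)$. It also gives $S(t_1)=\Omega(1)$.

When $4c\le\theta\le\Theta/2$, we have $c\le a\le3\theta/2$. So $t<t_1$, and the density bound for $\nu_0$ gives $\Gamma\ge(\delta\theta-c)^2/(3\theta)$. Integrating over this range with $|dt|\ge D\,d\theta$, we obtain
\[
Z\ge(1-\beta)c+\Omega\big(\delta^2+c^2\log\tfrac1c\big)-O(c^2+c|\delta|).
\]
The term $\delta^2$ absorbs $O(c|\delta|)$ at a cost of $O(c^2)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose not. Then along a sequence $n\to\infty$ there are threshold vectors such that, on every distribution, some multiple is $(\beta-o(1))$-competitive. Rescale them so that the multiple for $\mathcal I_n(\nu_0)$ is $1$.

Fix $\eta>0$, and first assume that the vectors are deterministic. Let $d_i$ be the probability that $Y_i$ lies between $a_i$ and $\theta_i$. The thresholds $\theta_i$ reject all values up to rank $(1-\eta)n$ with probability $\Omega_\eta(1)$. By Lemma~\ref{lem:rigid}, the algorithm therefore reaches each such rank without deviating with probability $\Omega_\eta(1)$. It then deviates with probability $d_i$, so the same lemma forces $\sum_{i\le(1-\eta)n}d_i\to0$.

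If $\eta n\le i\le(1-\eta)n$ and $|a_i-\theta_i|>\eta$, then $d_i=\Omega_\eta(1/n)$. Hence $a_{\lceil nt\rceil}\to\theta(t)$ in measure. For random vectors, conditioning on the vector gives the same convergence in probability.

Fix $c$ as in Lemma~\ref{lem:shift}. Let $s_n$ be the multiple for $\mathcal I_n(\nu_c)$, and pass to a subsequence with $s_n\to s\in[0,\infty]$. The Poisson process for $\nu_c$ has finitely many points. With probability tending to $1$, they fall into different ranks, and each compares with its threshold as it does with $s\theta$. So $\E[Y+\beta J/n]\to U(s\theta,\nu_c)<\beta M(\nu_c)$. By \eqref{eq:rare}, this contradicts the choice of $s_n$.
\end{proof}

\subsection{Moments and quantiles are not enough}

Write $G_0=G_{\nu_0}$, and let $x_1,\dots,x_l\in(0,\Theta)$ be its quantiles at the levels $p_1,\dots,p_l$.

\begin{lemma}\label{lem:floor}
There is a measure $\nu_1\ll\nu_0$, equal to $\nu_0$ near $0$ and finite elsewhere, such that $G_1=G_{\nu_1}$ agrees with $G_0$ near each $x_j$, $\int\varphi_j\,dG_1=\int\varphi_j\,dG_0$ for each $j$, and $U(\theta,\nu_1)<\beta M(\nu_1)$.
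\end{lemma}
\begin{proof}
Let $\mathcal C$ consist of one compact interval in each component of $(0,\Theta)\setminus\{x_1,\dots,x_l\}$. Call a bounded function $h$ a \emph{correction} if it is supported on $\mathcal C$ and $\int h\,dG_0=0$ on each of these intervals. The vectors $(\int\varphi_jh\,dG_0)_j$ form a subspace of $\mathbb R^k$. Its orthogonal complement consists of the combinations of the $\varphi_j$ that are constant on each interval.

As $\mathcal C$ grows, these complements shrink and eventually stabilize. By continuity, the limit consists of the combinations that are constant on $[0,\Theta]$. Fix $\mathcal C$ large enough to reach this limit. Then any change of moments caused by moving mass within $[0,\Theta]$ can be undone by a correction whose supremum norm is at most a constant times that change.

Take $0<c<\min\mathcal C$, and define $t_c$ and $y_c$ by $c=\theta(t_c)$ and $y_c=y(t_c)=G_0(c)$. For $\delta\in(0,1)$, remove a fraction $1-\delta$ of the mass of $G_0$ on $(0,c]$ and spread it uniformly over $[(1-\delta)c,c]$. Since each $\varphi_j$ is continuous at $0$, the moments change by $o(y_c)$ as $c\to0$, uniformly in $\delta$. Restore them by adding $h\,dG_0$ with $\|h\|_\infty=o(y_c)$. Call the result $G_1$, and put $\nu_1=dG_1/G_1$. Since $G_1=\delta G_0$ near $0$, all the claims hold except possibly the last.

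Let $q$, $S$ and $A$ refer to the curve $\theta$ on $\nu_1$. Then $U(\theta,\nu_1)=\int_0^1S\,(\beta+\theta q+\int_0^tb\,q)\,dt$. Integration by parts and \eqref{eq:bellman} give
\[
U(\theta,\nu_1)-\beta M(\nu_1)=\int_0^1b\,\big((q-q_0)A+\beta(e^{-q}-y)\big)\,dt.
\]
On $[0,t_c]$ we have $q-q_0=o(y_c)$ and $A=\beta y+O(y_c)$. The first-order terms cancel, so this interval contributes $o(y_c^2)$, uniformly in $\delta$. On $(t_c,1)$, both $S$ and $e^{-q}$ tend to $0$ as $\delta\to0$, and $|q-q_0|A\le(1+q_0)S$. The contribution of this interval therefore tends to
\[
-\beta\int_0^{y_c}\frac{y\,dy}{f(y)^2}\le-\frac{\beta^3y_c^2}2.
\]
Choose first $c$ and then $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
For large $n$, the instances $\mathcal I_n(\nu_0)$ and $\mathcal I_n(\nu_1)$ give the algorithm the same information. Suppose that it is $(\beta-o(1))$-competitive on both along a sequence $n\to\infty$, and fix $\eta>0$.

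The two intensities differ only on a set of finite measure, and $\nu_1\ll\nu_0$. So the joint law of the Poisson process and the algorithm's random seed under $\nu_1$ is absolutely continuous with respect to that under $\nu_0$. These laws do not depend on $n$. By Lemma~\ref{lem:rigid}, the probability of a deviation by rank $(1-\eta)n$ therefore tends to $0$ under $\nu_1$ as well.

Without a deviation, the run up to that rank converges to the run of the curve $\theta$ up to time $1-\eta$. The later ranks add $O(\eta)$ in expectation. Hence $\limsup\E[Y+\beta J/n]\le U(\theta,\nu_1)+O(\eta)$. For small $\eta$ this is below $\beta M(\nu_1)$ by Lemma~\ref{lem:floor}, and \eqref{eq:rare} gives a contradiction.
\end{proof}

\end{document}
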